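\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Coherent states and non-Hermitian quantum evolution\\ beyond quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For complex quadratic Hamiltonians, Graefe and Schubert showed that complex WKB theory and a real Ehrenfest dynamics describe the same coherent state, and that a projection from complex to real phase space links the two. Here the correspondence is extended to a class of non-quadratic analytic Hamiltonians with imaginary part of order one. The normalised state is proved to lie within $O(\sqrt\hbar)$ of a coherent state centred at the real point of a transported complex Lagrangian manifold. If the quadratic part is damped and the anharmonic part is below an explicit threshold independent of $\hbar$, the estimate is uniform for all $t\geq0$, as is an expansion of the cumulants to all orders. The equivalent real dynamics is a Hamilton--Jacobi equation. Within the time independent Hamiltonians of this class, the Gaussian Ehrenfest equations give the correct centre for all initial coherent states only if the Hamiltonian is quadratic or has constant imaginary part. Examples show that none of the assumptions of smallness, sign and analyticity can be dropped.
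\end{abstract}

\section{Introduction}

We study the semiclassical limit of a coherent state evolving under a non-Hermitian Hamiltonian which is not quadratic. Such Hamiltonians model decay and resonances in quantum mechanics, and loss and gain in optics \cite{Moi11}. When the imaginary part of the Hamilton function is of order one, different parts of a wave function are amplified at different rates of order $1/\hbar$. An error of size $\hbar^N$ can then overtake the state itself after a time of order $\hbar\abs{\log\hbar}$. The usual justification of Gaussian wave packet dynamics \cite{Hep74,Hel75}, which rests on unitarity, is therefore not available.

Two classical descriptions have been proposed. In complex WKB theory a coherent state corresponds to a complex Lagrangian manifold, which is transported by the complex Hamiltonian flow \cite{HHL88}. In \cite{GS11}, Graefe and Schubert used a Gaussian ansatz to derive real equations for a centre $Z$ and a metric $G$, and found numerical evidence that damping lengthens the Ehrenfest time. In \cite{GS12} they proved that for quadratic Hamiltonians both descriptions are exact and are related by a projection onto real phase space, and they left more general systems for later work. The quadratic theory was extended to Hagedorn wave packets in \cite{LST18}. Burns, Lupercio and Uribe \cite{BLU} found the nonlinear version of the projection: for analytic Hamiltonians and short times they intersect the transported Lagrangian manifold with real phase space, and derive equations of motion for the intersection point and the complex structure. Their results are geometric and contain no estimates for the quantum evolution. On the quantum side, Deleporte and Le Floch \cite{DLF} developed a calculus of complex Lagrangian states and Fourier integral operators on compact K\"ahler manifolds, which describes non-unitary analytic propagators while the complex Lagrangians stay close to real ones.

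Our main result, Theorem \ref{thm:main}, proves that the nonlinear projection gives the semiclassical limit on any time interval on which one explicit inequality holds. For short times this is what \cite{BLU,DLF} lead one to expect. But for damped systems with weak anharmonicity the inequality holds on $[0,\infty)$, and the errors in the normalised state are bounded uniformly in time, so that the Ehrenfest time is infinite. We are not aware of an earlier result of this kind for non-quadratic Hamiltonians. We then determine the equivalent real dynamics, and characterise the Hamiltonians for which it gives the same centre as the equations of \cite{GS11}. Finally we show that a smooth non-analytic perturbation, however small, can make the centre jump instantly.

The proof writes expectation values as an evolution forwards and then backwards in time, following Schwinger \cite{Sch61}, and expands their logarithm with the tree formula of Brydges and Kennedy \cite{BK87,AR95}. Potentials which are Fourier transforms of measures are a classical setting for semiclassical expansions \cite{AH77}, and cluster and tree expansions have been used in semiclassical analysis before, see \cite{OM95,Har13}. Here they serve to cancel the exponentially large or small norm exactly, before any estimate is made.

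Section \ref{sec:static} explains how a curved complex Lagrangian manifold singles out a real coherent state. Section \ref{sec:dyn} treats in turn the complex classical evolution, the quantum evolution and the real equations of motion, and closes with examples.

\section{Coherent states and complex Lagrangian manifolds}\label{sec:static}

We first collect the linear theory from \cite[Section 2]{GS12}. Points of phase space are written $z=(p,q)$, the dot product is bilinear, $\abs{\cdot}$ is the Euclidean norm on $\C^{2n}$, and matrices carry the operator norm. We set
\begin{equation}
\Omega=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad h(z,z')=\frac{\ui}{2}\,z\cdot\Omega\bar z',\qquad h(z)=h(z,z),
\end{equation}
so that $[\hat z_j,\hat z_l]=\ui\hbar\Omega_{jl}$ and $h$ is a Hermitian form. For $Z=(P,Q)\in\R^{2n}$ and a complex symmetric matrix $B$ with $\Im B>0$, the coherent state
\begin{equation}
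\psi_Z^B(x)=\frac{(\det\Im B)^{1/4}}{(\pi\hbar)^{n/4}}\,\ue^{\frac{\ui}{\hbar}[P\cdot(x-Q)+\frac12(x-Q)\cdot B(x-Q)]}
\end{equation}
has the Wigner function $(\pi\hbar)^{-n}\ue^{-(z-Z)\cdot G(z-Z)/\hbar}$, where the metric $G$ is real, symmetric, positive and symplectic. A Lagrangian subspace of $\C^{2n}$ is called positive if $h$ is positive definite on it. The matrices $B$, the metrics $G$ and the positive Lagrangian subspaces are in bijection through
\begin{equation}\label{eq:L}
L_B=\{(Bq,q)\,;\,q\in\C^n\}=\{(G^{-1}-\ui\Omega)v\,;\,v\in\R^{2n}\}.
\end{equation}
With $J=-\Omega G$, the projection $P_J(z)=\Re z+J\Im z$ sends $z\in\C^{2n}$ to the only real point of $z+L_B$. A coherent state with complex centre $z$ is a multiple of $\psi^B_{P_J(z)}$ \cite[Theorem 2.1]{GS12}, so nothing is lost by taking initial centres real.

To pass to curved manifolds, write $\la\hat A\ra_\psi=\la\psi,\hat A\psi\ra/\norm{\psi}^2$ for a Schwartz function $\psi\neq0$, and consider the cumulant generating function
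\begin{equation}
F_\psi(\xi)=\hbar\log\la\ue^{\xi\cdot\hat z/\hbar}\ra_\psi,\qquad F_\psi(0)=0,
\end{equation}
defined at first for small $\xi\in\ui\R^{2n}$. Then $\nabla F_\psi(0)=\la\hat z\ra_\psi$, and $\hbar F_\psi''(0)$ is the symmetrised covariance matrix of $\hat z$. For $\psi_Z^B$ one finds $F_\psi(\xi)=Z\cdot\xi+\frac14\xi\cdot G^{-1}\xi$, and by \eqref{eq:L} the points $\nabla F_\psi(\xi)-\frac\ui2\Omega\xi$ with real $\xi$ sweep out $Z+L_B$. This suggests the following nonlinear form of the projection theorem. We write $D_r=\{\xi\in\C^{2n}\,;\,\abs{\xi}<r\}$.

\begin{prop}\label{prop:static}
Let $\psi\neq0$ be a family of Schwartz functions depending on $\hbar\in(0,1]$, such that $F_\psi$ extends holomorphically to $D_r$. Let $F$ be holomorphic on $D_r$, independent of $\hbar$ and real for real $\xi$, with $\abs{\nabla F}\leq C_0$ and $\abs{\nabla F_\psi-\nabla F}\leq C_0\hbar$ on $D_r$. Suppose that the points
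\begin{equation}\label{eq:w}
w(\xi)=\nabla F(\xi)-\tfrac\ui2\Omega\xi,\qquad \xi\in D_r\cap\R^{2n},
\end{equation}
lie on a complex Lagrangian submanifold $\Lambda\subset\C^{2n}$. Then the tangent space of $\Lambda$ at the real point $Z=w(0)$ is a positive Lagrangian subspace $L_B$, its metric is $G=(2F''(0))^{-1}$, and
\begin{equation}\label{eq:close}
\abs{\la\hat z\ra_\psi-Z}\leq C\hbar,\qquad \min_{\theta\in\R}\Big\lVert\frac{\psi}{\norm{\psi}}-\ue^{\ui\theta}\psi_Z^B\Big\rVert\leq C\sqrt\hbar,
\end{equation}
where $C$ depends only on $C_0$, $r$ and $n$.
\end{prop}

\begin{proof}
Put $\Sigma=2F''(0)$. The map $w$ is an immersion and $\Lambda$ has real dimension $2n$, so $T_Z\Lambda=(\Sigma-\ui\Omega)\R^{2n}$. As this space is Lagrangian,
\[
0=(\Sigma+\ui\Omega)\Omega(\Sigma-\ui\Omega)=\Sigma\Omega\Sigma-\Omega .
\]
Thus $\Sigma$ is symplectic, and in particular invertible. By Cauchy's estimates $\Sigma=O(1)$, and the covariance matrix of $\psi$ is $\frac\hbar2\Sigma+O(\hbar^2)$. Letting $\hbar\to0$ gives $\Sigma\geq0$, hence $\Sigma>0$. By \eqref{eq:L} the tangent space is positive, with metric $G=\Sigma^{-1}=-\Omega\Sigma\Omega=O(1)$.

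The first estimate in \eqref{eq:close} is the hypothesis at $\xi=0$. For the second let
\[
\hat N=\frac1{2\hbar}(\hat z-Z)\cdot G(\hat z-Z)-\frac n2 .
\]
A translation and a metaplectic transformation turn $\hat N$ into the standard number operator, so its spectrum is $\{0,1,2,\dots\}$ and its kernel is spanned by $\psi_Z^B$. Therefore
\[
1-\frac{\abs{\la\psi_Z^B,\psi\ra}^2}{\norm{\psi}^2}\leq\la\hat N\ra_\psi=\frac14\operatorname{tr}(G\Sigma)-\frac n2+O(\hbar)=O(\hbar).\qedhere
\]
\end{proof}

It is thus enough to control $F_\psi$ near the origin. In the next section we do this for solutions of the Schr\"odinger equation.

\section{Schr\"odinger dynamics with complex analytic Hamiltonians}\label{sec:dyn}

We consider Hamilton functions
\begin{equation}\label{eq:H}
\cH(t,z)=\frac12z\cdot H(t)z+V(z),\qquad V(z)=\int_{\R^{2n}}\ue^{\ui k\cdot z}\,\ud\mu(k).
\end{equation}
Here $H(t)$ is a complex symmetric matrix, smooth and bounded in $t\geq0$, with $\Im H(t)\leq0$, and $\mu$ is a finite complex measure such that
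\begin{equation}\label{eq:M}
M(a)=\int\abs{k}\,\ue^{a\abs{k}}\,\ud\abs{\mu}(k)
\end{equation}
is finite for some $a>0$. Neither depends on $\hbar$, and $\Im V$ may have either sign. Examples for $V$ are trigonometric polynomials, analytic periodic functions, Gaussians and Lorentzians, in any subset of the variables. The Weyl quantisation $\hat V=\int\ue^{\ui k\cdot\hat z}\,\ud\mu$ is bounded, and we want to solve
\begin{equation}\label{eq:Schr}
\ui\hbar\pa_t\psi=\hat\cH\psi,\qquad\psi(0)=\psi_0=\psi_{Z_0}^{B_0}.
\end{equation}
The Lagrangian subspace and the metric of $\psi_0$ are denoted by $L_0$ and $G_0$.

Let us check that \eqref{eq:Schr} is well posed. For $V=0$ coherent states evolve into multiples of coherent states for all later times \cite[Section 3]{GS12}, and the norm of every Schwartz solution is non-increasing because $\Im H\leq0$. Since coherent states span a dense subspace, this defines contractions $U_0(t,s)$, $t\geq s$, on $L^2(\R^n)$; see also \cite{Hor95}. If $S(t,s)$ is the flow of $\dot z=\Omega Hz$, then on polynomials times Gaussians the commutation relations give
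\begin{equation}\label{eq:comm}
\hat z\,U_0(t,s)=U_0(t,s)\,S(t,s)\hat z,\qquad \hat z\,\ue^{\ui k\cdot\hat z}=\ue^{\ui k\cdot\hat z}(\hat z-\hbar\Omega k).
\end{equation}
For general $V$ we use the Dyson series
\begin{equation}\label{eq:Dyson}
\psi(t)=\sum_{m\geq0}\Big(\frac{-\ui}{\hbar}\Big)^m\int_{0<\tau_1<\dots<\tau_m<t}U_0(t,\tau_m)\ue^{\ui k_m\cdot\hat z}\cdots\ue^{\ui k_1\cdot\hat z}U_0(\tau_1,0)\psi_0\prod_j\ud\mu(k_j)\ud\tau_j .
\end{equation}
By \eqref{eq:comm}, a monomial of degree $N$ in $\hat z$ applied to the integrand has norm at most $C\prod_j(1+\abs{k_j})^N$, with $C$ independent of $m$ and locally uniform in $t$. So the series converges in Schwartz space and solves \eqref{eq:Schr}. It is the only such solution, since $\hbar\pa_t\norm{\psi}^2\leq2\norm{\hat V}\norm{\psi}^2$.

\subsection{Complex classical evolution}

An expectation value at time $t$ contains the propagator followed by its adjoint. For fixed $t>0$ we therefore introduce the folded Hamilton function
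\begin{equation}
\cK_\tau(z)=\begin{cases}\cH(\tau,z),&0\leq\tau\leq t,\\ -\overline{\cH(2t-\tau,\bar z)},&t<\tau\leq2t.\end{cases}
\end{equation}
It has the form $\frac12z\cdot K_\tau z+V_\tau(z)$, where $\Im K_\tau\leq0$, and $V_\tau$ is given as in \eqref{eq:H} by a measure $\mu_\tau$ with $\abs{\mu_\tau}$ equal to $\abs{\mu}$ or to its image under $k\mapsto-k$. The corresponding classical problem is
\begin{equation}\label{eq:bvp}
\dot z=\Omega\nabla\cK_\tau(z),\qquad z(0)\in Z_0+L_0,\qquad z(2t)\in Z_0+\bar L_0 .
\end{equation}
It is invariant under the reflection $z(\tau)\mapsto\overline{z(2t-\tau)}$.

We start with the linear equation $\dot z=\Omega K_\tau z$, whose flow we again call $S(\tau,\sigma)$. Its solutions satisfy, as in \cite{GS12},
\begin{equation}\label{eq:mono}
\frac{\ud}{\ud\tau}h(z)=-z\cdot\Im K_\tau\,\bar z\geq0 .
\end{equation}
Hence $h$ is positive definite on $L_+(\tau)=S(\tau,0)L_0$ and negative definite on $L_-(\tau)=S(\tau,2t)\bar L_0$. So $\C^{2n}=L_+(\tau)\oplus L_-(\tau)$, with projections $\Pi_\pm(\tau)$, and solutions of the linear boundary value problem are unique. For $V=0$ the solution of \eqref{eq:bvp} is
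\begin{equation}\label{eq:z0}
z^0(\tau)=S(\tau,0)\Pi_-(0)Z_0+S(\tau,2t)\Pi_+(2t)Z_0 .
\end{equation}
We also need the Green function
\begin{equation}\label{eq:Gamma}
\Gamma(\tau,\sigma)=\begin{cases}\ui S(\tau,\sigma)\Pi_-(\sigma)\Omega,&\tau>\sigma,\\ -\ui S(\tau,\sigma)\Pi_+(\sigma)\Omega,&\tau<\sigma,\end{cases}
\end{equation}
where $\Gamma(\sigma,\sigma)$ is the mean of the two limits. As a function of $\tau$ it solves the linear equation, apart from a jump by $\ui\Omega$ at $\sigma$, and its columns start in $L_0$ and end in $\bar L_0$.

For $T\in(0,\infty]$ define, with suprema over finite $t\in(0,T]$ and $\tau,\sigma\in[0,2t]$,
\begin{equation}
b=\sup\abs{\Im z^0(\tau)},\qquad c=\sup\norm{\Gamma(\tau,\sigma)},\qquad\kappa=\sup\int_0^{2t}\norm{\Gamma(\tau,\sigma)}\,\ud\sigma .
\end{equation}
The numbers $c$ and $\kappa$ depend only on $H$, $B_0$ and $T$. The jump of $\Gamma$ shows that $c\geq\frac12$, and \eqref{eq:z0} gives $b\leq\sup\abs{z^0}\leq2c\abs{Z_0}$. We call $T$ \emph{admissible} if $c$ and $\kappa$ are finite and
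\begin{equation}\label{eq:adm}
b+\kappa M(a)<a\qquad\text{for some }a>0 .
\end{equation}

We say that $H$ is \emph{damped} if there is a $\gamma>0$ such that every solution of $\dot z=\Omega Hz$ satisfies
\begin{equation}\label{eq:damp}
-\int_s^{s+1}z\cdot\Im H\,\bar z\,\ud\tau\geq\gamma\abs{z(s)}^2\qquad\text{for all }s\geq0 .
\end{equation}
This is the case if $\Im H$ is uniformly negative definite. For constant $H$ it is enough that no eigenvector of $\Omega H$ lies in $\ker\Im H$, because the initial values for which the integral vanishes form an $\Omega H$-invariant subspace of that kernel. This is the condition of trivial singular space of Hitrik and Pravda-Starov \cite{HPS09}.

\begin{lem}\label{lem:adm}
Every sufficiently small $T>0$ is admissible. The numbers $c$ and $\kappa$ are finite for every finite $T$, and if $H$ is damped they are finite for $T=\infty$. In both cases $T$ is admissible as soon as $\kappa M(a)<a-2c\abs{Z_0}$ for some $a>0$.
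\end{lem}

\begin{proof}
The flow and the projections are continuous in all time variables, including $t\geq0$. So $c<\infty$ and $\kappa\leq2Tc$ for finite $T$. As $T\to0$ we have $\kappa\to0$ and $z^0\to Z_0$, hence $b\to0$, and \eqref{eq:adm} holds for small $T$. The last claim follows from $b\leq2c\abs{Z_0}$.

Now let $H$ be damped. All constants below are positive and independent of $t$. Since $H$ is bounded, the norms of a solution of the linear equation at times at most $2$ apart are comparable. Every interval $[\tau,\tau+2]\subset[0,2t]$ contains a unit interval lying in one half of $[0,2t]$. We apply \eqref{eq:damp} there, to $z$ or to its reflection, and obtain from \eqref{eq:mono}
\begin{equation}\label{eq:gain}
h(z(\tau+2))-h(z(\tau))\geq\gamma_1\max\{\abs{z(\tau)}^2,\abs{z(\tau+2)}^2\}.
\end{equation}
If $z(0)\in L_0$, then
\[
\gamma_2\abs{z(\tau)}^2\leq h(z(\tau))\leq\tfrac12\abs{z(\tau)}^2 .
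\]
The lower bound follows for $\tau\leq2$ from $h(z(\tau))\geq h(z(0))$ and the positivity of $L_0$, and for $\tau\geq2$ from \eqref{eq:gain}. Using \eqref{eq:gain} again we get $h(z(\tau+2))\geq(1+2\gamma_1)h(z(\tau))$, and so $\abs{z(\tau)}\leq C\ue^{-\gamma_3(\sigma-\tau)}\abs{z(\sigma)}$ for $\tau\leq\sigma$. By reflection, $-h\geq\gamma_2\abs{\cdot}^2$ on $L_-(\tau)$, and solutions in $L_-$ decay in the same way forwards in time. Finally, if $v=v_++v_-$ with $v_\pm\in L_\pm(\tau)$, then
\[
\gamma_2(\abs{v_+}^2+\abs{v_-}^2)\leq h(v_+)-h(v_-)=\Re h(v,v_+-v_-)\leq\tfrac12\abs{v}(\abs{v_+}+\abs{v_-}),
\]
so the projections $\Pi_\pm$ are uniformly bounded. Together these bounds give $\norm{\Gamma(\tau,\sigma)}\leq C\ue^{-\gamma_3\abs{\tau-\sigma}}$.
\end{proof}

From now on $T$ is admissible. We may assume in addition that
\begin{equation}\label{eq:contr}
\kappa M'(a)<1 .
\end{equation}
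Indeed, $f(y)=b+\kappa M(y)-y$ satisfies $f(0)\geq0>f(a)$, so between $a$ and the last zero of $f$ in $[0,a)$ there is a point where $f<0$ and $f'<0$. We fix $a$ with \eqref{eq:adm} and \eqref{eq:contr} and put
\begin{equation}\label{eq:delta}
\delta=\tfrac12\big(a-b-\kappa M(a)\big),\qquad r=\delta/c .
\end{equation}

Let $\phi_t$ be the complex flow of $\dot z=\Omega\nabla\cH$ from time $0$ to time $t$. It is defined on the open set of initial points whose trajectories stay in the strip $\abs{\Im z}<a$ during $[0,t]$. Since it is holomorphic and symplectic,
\begin{equation}
\Lambda_t=\phi_t(Z_0+L_0)
\end{equation}
is a complex Lagrangian submanifold. Its points near real phase space can be found from the folded problem. For $\xi\in D_r$ let
\begin{equation}
z^\xi(\tau)=z^0(\tau)+\Gamma(\tau,t)\xi,\qquad\text{so that}\qquad\abs{\Im z^\xi}\leq b+\delta .
\end{equation}

\begin{lem}\label{lem:bvp}
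For finite $t\in(0,T]$ and $\xi\in D_r$, the equation
\begin{equation}\label{eq:fix}
z(\tau)=z^\xi(\tau)-\ui\int_0^{2t}\Gamma(\tau,\sigma)\nabla V_\sigma(z(\sigma))\,\ud\sigma
\end{equation}
has exactly one bounded solution with $\abs{\Im z}\leq a$. If $\xi$ is real, then $z(t)$ is real, and $z(t)-\frac\ui2\Omega\xi$ is the one and only point of $\Lambda_t$ with imaginary part $-\frac12\Omega\xi$.
\end{lem}

\begin{proof}
On the convex set $\abs{\Im z}\leq a$ we have $\abs{\nabla V_\sigma}\leq M(a)$ and $\norm{V_\sigma''}\leq M'(a)$. The right hand side of \eqref{eq:fix} therefore has imaginary part at most $b+\delta+\kappa M(a)=a-\delta$, and by \eqref{eq:contr} it is a contraction in the supremum norm. This proves the first claim.

By the properties of $\Gamma$, equation \eqref{eq:fix} is equivalent to \eqref{eq:bvp} for $\tau\neq t$, together with the jump condition $z(t\pm0)=z(t)\pm\frac\ui2\Omega\xi$. For real $\xi$ this problem is invariant under the reflection, and hence so is its solution. Thus $z(t)$ is real and $z(t-0)=z(t)-\frac\ui2\Omega\xi$ lies in $\Lambda_t$. Conversely, take a trajectory from $Z_0+L_0$ to a point of $\Lambda_t$ with imaginary part $-\frac12\Omega\xi$. Continued by reflection it solves the same problem, so it coincides with $z$.
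\end{proof}

\subsection{Quantum evolution}

By Lemma \ref{lem:bvp} the manifold $\Lambda_t$ has exactly one real point $Z(t)$. This is the nonlinear projection of \cite{BLU}. Our main theorem states that the quantum state follows it throughout every admissible interval.

\begin{thm}\label{thm:main}
Let $T\in(0,\infty]$ be admissible and let $\psi(t)$ solve \eqref{eq:Schr}. There is a constant $C$ such that the following holds for all finite $t\in[0,T]$ and all $\hbar\in(0,1]$.
\begin{itemize}
\item[(i)] The tangent space of $\Lambda_t$ at $Z(t)$ is a positive Lagrangian subspace $L_{B(t)}$, and
\begin{equation}\label{eq:main1}
\abs{\la\hat z\ra_{\psi(t)}-Z(t)}\leq C\hbar,\qquad\min_{\theta\in\R}\Big\lVert\frac{\psi(t)}{\norm{\psi(t)}}-\ue^{\ui\theta}\psi_{Z(t)}^{B(t)}\Big\rVert\leq C\sqrt\hbar .
\end{equation}
\item[(ii)] The norm satisfies
\begin{equation}\label{eq:main2}
\Big|\hbar\frac{\ud}{\ud t}\log\norm{\psi(t)}-\Im\cH(t,Z(t))\Big|\leq C\hbar .
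\end{equation}
\item[(iii)] $F_{\psi(t)}$ extends holomorphically to $D_r$. There are holomorphic functions $F_j(t,\cdot)$ on $D_r$, independent of $\hbar$ and vanishing at $0$, such that for every $N\geq1$
\begin{equation}\label{eq:main3}
\sup_{D_r}\Big|\nabla F_{\psi(t)}-\sum_{j<N}\hbar^j\nabla F_j(t,\cdot)\Big|\leq\kappa M(a)\,N!\,\Big(\frac{2c\hbar}{\delta^2}\Big)^N .
\end{equation}
For real $\xi$ the leading term $F=F_0$ is real, and $w(t,\xi)=\nabla F(t,\xi)-\frac\ui2\Omega\xi$ lies on $\Lambda_t$.
\end{itemize}
In particular, if $H$ is damped and $\kappa M(a)<a-2c\abs{Z_0}$ for some $a$, with $c$ and $\kappa$ taken for $T=\infty$, all these estimates hold uniformly for $t\in[0,\infty)$.
\end{thm}

For $V=0$ every finite $T$ is admissible, $\Lambda_t$ is flat and the right hand side of \eqref{eq:main3} vanishes. We then recover the exact result of \cite{GS12} for $\Im H\leq0$. In general, choosing $N$ proportional to $1/\hbar$ makes the error in \eqref{eq:main3} exponentially small.

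The proof needs a Gaussian formula for the terms of the Dyson series. Let $\cU(\tau,\sigma)$ be the quantum evolution generated by $\frac12z\cdot K_\tau z$. It consists of contractions and satisfies \eqref{eq:comm}. It agrees with $U_0$ on $[0,t]$, and $\cU(2t-s,2t-s')=U_0(s',s)^*$ for $s\leq s'\leq t$. For $0<\tau_1<\dots<\tau_m<2t$ and $k_j\in\R^{2n}$ put
\[
\Phi=\big\la\psi_0,\,\cU(2t,\tau_m)\ue^{\ui k_m\cdot\hat z}\,\cU(\tau_m,\tau_{m-1})\cdots\ue^{\ui k_1\cdot\hat z}\,\cU(\tau_1,0)\psi_0\big\ra,\qquad u_{jl}=k_j\cdot\Gamma(\tau_j,\tau_l)k_l .
\]

\begin{lem}\label{lem:gauss}
We have $\Gamma(\tau,\sigma)^T=\Gamma(\sigma,\tau)$ and, with $\Phi_0=\norm{U_0(t,0)\psi_0}^2>0$,
\begin{equation}\label{eq:gauss}
\Phi=\Phi_0\exp\Big(\ui\sum_jk_j\cdot z^0(\tau_j)-\frac\hbar2\sum_{j,l}u_{jl}\Big).
\end{equation}
Moreover
\begin{equation}\label{eq:stab}
\Re\sum_{j,l}u_{jl}\geq0 .
\end{equation}
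\end{lem}

\begin{proof}
Let $y(\tau)\in\C^{2n}$ be the matrix element $\Phi$ with an additional $\hat z$ inserted at time $\tau$. By \eqref{eq:comm}, $y$ solves the linear equation between the $\tau_j$ and jumps by $-\hbar\Omega k_j\Phi$ at $\tau_j$. The identity $(\hat p-P_0)\psi_0=B_0(\hat q-Q_0)\psi_0$ gives $y(0)\in\Phi Z_0+L_0$ and $y(2t)\in\Phi Z_0+\bar L_0$. By uniqueness for the linear problem,
\[
y(\tau)=\Phi\Big(z^0(\tau)+\ui\hbar\sum_l\Gamma(\tau,\tau_l)k_l\Big).
\]
Since $\nabla_k\ue^{\ui k\cdot\hat z}=\frac\ui2(\hat z\ue^{\ui k\cdot\hat z}+\ue^{\ui k\cdot\hat z}\hat z)$, it follows that
\[
\nabla_{k_j}\Phi=\tfrac\ui2\big(y(\tau_j+0)+y(\tau_j-0)\big)=\Phi\Big(\ui z^0(\tau_j)-\hbar\sum_l\Gamma(\tau_j,\tau_l)k_l\Big).
\]
At $k=0$ we have $\Phi=\Phi_0$. The symmetry of the Hessian of $\log\Phi$ there gives the symmetry of $\Gamma$, and integration along rays gives \eqref{eq:gauss}. Finally, $\abs{\Phi}\leq1$ because all the operators are contractions. Replacing every $k_j$ by $sk_j$ and letting $s\to\infty$ yields \eqref{eq:stab}.
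\end{proof}

We will also use the tree formula \cite{BK87,AR95}. For complex numbers $v_{jl}=v_{lj}$ it states that
\begin{equation}\label{eq:BK}
\sum_{\mathcal G}\prod_{\{j,l\}\in\mathcal G}(\ue^{-v_{jl}}-1)=\sum_{\cT}\prod_{\{j,l\}\in\cT}(-v_{jl})\int_{[0,1]^{m-1}}\ue^{-\sum_{j<l}s_{jl}v_{jl}}\,\ud s .
\end{equation}
Here $\mathcal G$ runs over the connected graphs and $\cT$ over the trees on $\{1,\dots,m\}$. There is one variable $s_e$ for each edge $e$ of $\cT$, and $s_{jl}$ is the minimum of the $s_e$ along the path from $j$ to $l$. We set $s_{jj}=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (iii). At $t=0$ it holds with $F(0,\xi)=Z_0\cdot\xi+\frac14\xi\cdot G_0^{-1}\xi$ and $F_j=0$ for $j\geq1$, so let $t>0$.

\emph{Step 1: the Dyson series.} Let $\xi\in D_r$ be purely imaginary. We insert \eqref{eq:Dyson} on both sides of $\la\psi(t),\ue^{\xi\cdot\hat z/\hbar}\psi(t)\ra$ and apply Lemma \ref{lem:gauss}, with one further point $(\tau,k)=(t,-\ui\xi/\hbar)$. The cross terms with this point change $z^0$ into $z^\xi$, and the result is symmetric in the pairs $(\tau_j,k_j)$. Hence
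\begin{equation}\label{eq:char}
\la\psi(t),\ue^{\xi\cdot\hat z/\hbar}\psi(t)\ra=\Phi_0\,\ue^{[\xi\cdot z^0(t)+\frac12\xi\cdot\Gamma(t,t)\xi]/\hbar}\,\Xi(1,\xi),
\end{equation}
where
\[
\Xi(\lambda,\xi)=\sum_{m\geq0}\frac{\lambda^m}{\hbar^mm!}\int\ue^{-\frac\hbar2\sum_{j,l}u_{jl}}\,\ud\nu^{\otimes m},\qquad\ud\nu(\tau,k)=-\ui\,\ue^{\ui k\cdot z^\xi(\tau)}\,\ud\mu_\tau(k)\,\ud\tau,
\]
and $\tau$ ranges over $[0,2t]$. By \eqref{eq:stab} and the bound $\abs{\Im z^\xi}\leq b+\delta<a$, the function $\Xi$ is holomorphic on $\C\times D_r$.

\emph{Step 2: the logarithm.} Write $\ue^{-\hbar u_{jl}}=1+(\ue^{-\hbar u_{jl}}-1)$ for $j<l$, and expand the product as a sum over graphs. The integrals factorise over connected components, so as a formal power series in $\lambda$ the logarithm of $\Xi$ is the sum over connected graphs. We apply \eqref{eq:BK} with $v_{jl}=\hbar u_{jl}$. The $m-1$ edges of a tree cancel all but one of the factors $1/\hbar$, and we get
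\begin{equation}\label{eq:log}
\hbar\log\Xi(\lambda,\xi)=\sum_{m\geq1}\frac{\lambda^m}{m!}\sum_{\cT}\int E_\cT(\hbar)\prod_{\{j,l\}\in\cT}(-u_{jl})\,\ud\nu^{\otimes m},\qquad E_\cT(\hbar)=\int\ue^{-\frac\hbar2\sum_{j,l}s_{jl}u_{jl}}\,\ud s .
\end{equation}
In this computation the connected graphs on a given vertex set are summed before integrating. That sum is integrable by \eqref{eq:BK} and the bound on $E_\cT$ which we derive next.

For $\vartheta\in(0,1)$ the edges with $s_e>\vartheta$ split the vertices into connected blocks $I$, and $j\neq l$ lie in the same block exactly if $s_{jl}>\vartheta$. Applying \eqref{eq:stab} to each block gives
\[
\Re\sum_{j,l}s_{jl}u_{jl}=\int_0^1\sum_I\Re\sum_{j,l\in I}u_{jl}\,\ud\vartheta\geq0 .
\]
Thus $\abs{E_\cT}\leq1$. With $\ell=\sum_j\abs{k_j}$ we also have $\abs{\sum s_{jl}u_{jl}}\leq c\ell^2$. So the remainder after $N$ terms of the Taylor expansion of $E_\cT$ in $\hbar$, and likewise the term of order $N$, is bounded by
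\begin{equation}\label{eq:rem}
\frac1{N!}\Big(\frac{\hbar c\ell^2}{2}\Big)^N\leq N!\,\Big(\frac{2c\hbar}{\delta^2}\Big)^N\ue^{\delta\ell}.
\end{equation}
Here we used $(\delta\ell)^{2N}\leq(2N)!\,\ue^{\delta\ell}$ and $(2N)!\leq4^N(N!)^2$.

\emph{Step 3: convergence, uniformly in time.} Put $\beta=b+2\delta=a-\kappa M(a)$ and $\ud\nu_+=\ue^{\beta\abs{k}}\ud\abs{\mu_\tau}\ud\tau$, so that $\ue^{\delta\abs{k}}\ud\abs{\nu}\leq\ud\nu_+$. We claim that for all $\tau\in[0,2t]$
\begin{equation}\label{eq:tree}
\sum_{m\geq1}\frac1{m!}\sum_\cT\sum_{\rho=1}^m\int\abs{\Gamma(\tau,\tau_\rho)k_\rho}\prod_{\{j,l\}\in\cT}\abs{u_{jl}}\,\ud\nu_+^{\otimes m}\leq\kappa M(a).
\end{equation}
Regard $\rho$ as the root, use $\abs{u_{jl}}\leq\abs{k_j}\abs{k_l}\norm{\Gamma(\tau_j,\tau_l)}$, and integrate from the leaves towards the root. A vertex with $d$ children contributes at most
\[
\kappa\int\abs{k}^{d+1}\ue^{\beta\abs{k}}\,\ud\abs{\mu}=\kappa M^{(d)}(\beta).
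\]
Let $y_i$ be the sum of the products of these factors, with weight $1/m!$, over the rooted labelled trees with at most $i$ generations, so that $y_0=0$. Removing the root leaves an unordered family of rooted trees, and therefore
\[
y_{i+1}=\kappa\sum_{d\geq0}M^{(d)}(\beta)\frac{y_i^d}{d!}=\kappa M(\beta+y_i).
\]
Since $\beta+\kappa M(a)=a$, induction gives $y_i\leq\kappa M(a)$ for all $i$. This proves \eqref{eq:tree}.

If we choose a root in \eqref{eq:log} and integrate its time freely, the same argument bounds that series by $2t\int\ue^{a\abs{k}}\ud\abs{\mu}$, even with $\nu_+$ in place of $\abs{\nu}$. It thus converges absolutely and uniformly for $\abs{\lambda}\leq1$ and $\xi\in D_r$. Hence $\Xi(1,\xi)\neq0$, and \eqref{eq:log} holds at $\lambda=1$. Dividing \eqref{eq:char} by its value at $\xi=0$ we obtain the holomorphic extension of $F_{\psi(t)}$ to $D_r$. Its gradient is
\begin{equation}\label{eq:grad}
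\nabla F_{\psi(t)}(\xi)=z^\xi(t)+Y_\hbar(t),
\end{equation}
where, by the symmetry of $\Gamma$,
\begin{equation}\label{eq:Y}
Y_\hbar(\tau)=\sum_{m\geq1}\frac1{m!}\sum_\cT\sum_{\rho=1}^m\int\ui\Gamma(\tau,\tau_\rho)k_\rho\,E_\cT(\hbar)\prod_{\{j,l\}\in\cT}(-u_{jl})\,\ud\nu^{\otimes m}.
\end{equation}
The only dependence on $\hbar$ in \eqref{eq:log} and \eqref{eq:Y} is through $E_\cT$. Its Taylor expansion defines the functions $F_j$, and \eqref{eq:rem} together with \eqref{eq:tree} gives \eqref{eq:main3}.

\emph{Step 4: the leading term.} We have $E_\cT(0)=1$. The edge from the root $\rho$ to a child $l$ carries the factor $-u_{\rho l}=\ui k_\rho\cdot\ui\Gamma(\tau_\rho,\tau_l)k_l$. Removing the root in the absolutely convergent series \eqref{eq:Y} therefore gives
\[
Y_0(\tau)=\int\ui\Gamma(\tau,\sigma)k\sum_{d\geq0}\frac{(\ui k\cdot Y_0(\sigma))^d}{d!}\,\ud\nu(\sigma,k)=-\ui\int_0^{2t}\Gamma(\tau,\sigma)\nabla V_\sigma\big(z^\xi(\sigma)+Y_0(\sigma)\big)\,\ud\sigma .
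\]
As $\abs{Y_0}\leq\kappa M(a)$, the function $z=z^\xi+Y_0$ is the solution of \eqref{eq:fix}, and $\nabla F(t,\xi)=z(t)$. Lemma \ref{lem:bvp} now completes the proof of (iii).

\emph{Step 5: the state and its norm.} We have $\abs{\nabla F}\leq2c\abs{Z_0}+a$. Together with \eqref{eq:main3} for $N=1$, this verifies the hypotheses of Proposition \ref{prop:static} with constants independent of $t$, and (i) follows. Moreover $Z=Z(t)$ is bounded, and the first and second moments of $\hat z-Z$ in the state $\psi(t)$ are $O(\hbar)$, uniformly in $t$. By the spectral theorem for $k\cdot\hat z$,
\[
\big|\la\ue^{\ui k\cdot(\hat z-Z)}\ra_{\psi(t)}-1\big|\leq\abs{k\cdot\la\hat z-Z\ra_{\psi(t)}}+\tfrac12\la(k\cdot(\hat z-Z))^2\ra_{\psi(t)}\leq C\hbar(\abs{k}+\abs{k}^2).
\]
Integrating against $\ue^{\ui k\cdot Z}\ud\mu$ and adding the quadratic part gives $\la\hat\cH\ra_{\psi(t)}=\cH(t,Z)+O(\hbar)$. Since $\hbar\pa_t\log\norm{\psi}=\Im\la\hat\cH\ra_\psi$, this proves (ii).
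\end{proof}

\subsection{Real classical evolution}

We now turn to the second description, in terms of real quantities. By Proposition \ref{prop:static} the centre and the metric are $Z(t)=\nabla F(t,0)$ and $G(t)=(2F''(t,0))^{-1}$. We will also need the tensor $\Theta(t)=F'''(t,0)$. By \eqref{eq:main3}, the third cumulant of the normalised Wigner function is $\hbar^2\Theta+O(\hbar^3)$. For a vector $v$ we write $\Theta[v]$ for the symmetric matrix $\Theta[v,\cdot,\cdot]$.

\begin{thm}\label{thm:real}
On an admissible interval $F$ is smooth in $t$ and real $\xi\in D_r$, and it solves the real Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\pa_tF(t,\xi)=2\Im\cH\big(t,\nabla F(t,\xi)-\tfrac\ui2\Omega\xi\big)-2\Im\cH\big(t,\nabla F(t,0)\big).
\end{equation}
In particular, with all derivatives of $\cH$ evaluated at $(t,Z(t))$,
\begin{align}
\dot Z&=\Omega\nabla\Re\cH+G^{-1}\nabla\Im\cH,\label{eq:Zdot}\\
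\dot G&=\Re\cH''\,\Omega G-G\Omega\Re\cH''-\Im\cH''+G\Omega^T\Im\cH''\,\Omega G-4G\,\Theta[\nabla\Im\cH]\,G.\label{eq:Gdot}
\end{align}
\end{thm}

\begin{proof}
The tangent space of $\Lambda_t$ at $w=w(t,\xi)$ consists of the vectors $\pa_vw=(F''-\frac\ui2\Omega)v$ with $v\in\R^{2n}$, so $\Im$ maps it bijectively onto $\R^{2n}$. We can thus apply the implicit function theorem to the equation $\Im\phi_t(y)=-\frac12\Omega\xi$ for $y\in Z_0+L_0$. By the uniqueness in Lemma \ref{lem:bvp}, $w(t,\xi)=\phi_t(y(t,\xi))$ with a smooth function $y$. Hence $F$ is smooth, and $\pa_tw-\Omega\nabla\cH(t,w)$ is tangent to $\Lambda_t$. Since $\Lambda_t$ is Lagrangian,
\[
\pa_vw\cdot\Omega\,\pa_tw=-\pa_vw\cdot\nabla\cH(t,w)=-\pa_v[\cH(t,w)].
\]
The vector $\pa_tw=\pa_t\nabla F$ is real, so the imaginary part of the left hand side is $-\frac12v\cdot\pa_t\nabla F$. Thus $\pa_tF-2\Im\cH(t,w)$ does not depend on $\xi$, and $F(t,0)=0$ gives \eqref{eq:HJ}.

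Differentiating \eqref{eq:HJ} once and twice at $\xi=0$ gives, with $\Sigma=G^{-1}$,
\begin{equation}\label{eq:Sigma}
\dot Z=\Im[(\Sigma+\ui\Omega)\nabla\cH],\qquad\dot\Sigma=\Im[(\Sigma+\ui\Omega)\cH''(\Sigma-\ui\Omega)]+4\Theta[\nabla\Im\cH].
\end{equation}
These are \eqref{eq:Zdot} and \eqref{eq:Gdot}, because $\dot G=-G\dot\Sigma G$.
\end{proof}

For constant $H$ the proof shows that $F$ is real analytic. Equation \eqref{eq:HJ} and the initial condition fix its Taylor series, so they determine $F$ among analytic functions.

Equation \eqref{eq:Zdot} is the equation for the centre found in \cite{GS11,BLU}. The Gaussian Ehrenfest system of \cite{GS11} consists of \eqref{eq:Zdot} and of \eqref{eq:Gdot} without its last term. Additional terms in the non-quadratic case also occur in \cite{BLU}, in the form of spatial derivatives of a field of complex structures. Equation \eqref{eq:Gdot} expresses the correction through the skewness of the single wave packet. Although the state is Gaussian up to $O(\sqrt\hbar)$, its skewness affects the metric at order one.

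We can now decide how far the equivalence of \cite{GS12} extends in its original form. Let $Z_E(t)$ be the centre given by the Gaussian Ehrenfest system. Let $Z_P(t)=P_{J(t)}(\phi_t(Z_0))$ be the linear projection of the complex trajectory, where $J(t)$ belongs to the subspace $D\phi_t(Z_0)L_0$. Both are defined for small $t$, and \cite{GS12} shows that $Z=Z_E=Z_P$ for quadratic Hamiltonians.

\begin{thm}\label{thm:rigid}
Let $H$ be constant. Put $g=\nabla\Im\cH(Z_0)$ and $R=G_0^{-1}-\ui\Omega$, and define $\Delta\in\R^{2n}$ by $v\cdot\Delta=\Im\big(\cH'''(Z_0)[Rg,Rg,Rv]\big)$ for $v\in\R^{2n}$. Then
\begin{equation}\label{eq:dev}
Z(t)-Z_E(t)=\frac{t^3}6\Delta+O(t^4),\qquad Z(t)-Z_P(t)=\frac{t^3}2\Delta+O(t^4).
\end{equation}
Furthermore, the following are equivalent:
\begin{itemize}
\item[(i)] for every initial coherent state, two of the curves $Z,Z_E,Z_P$ agree for small $t$;
\item[(ii)] for every initial coherent state, all three agree for small $t$;
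\item[(iii)] $V$ is constant or $\Im\cH$ is constant on $\R^{2n}$.
\end{itemize}
\end{thm}

\begin{proof}
We have $w(0,\xi)=Z_0+\frac12R\xi$ and $F'''(0,\cdot)=0$. Three derivatives of \eqref{eq:HJ} at $t=0$ therefore give
\begin{equation}\label{eq:third}
F'''(t,\xi)[g,g,\cdot]=\frac t4\Delta+O(t^2+t\abs{\xi}).
\end{equation}
The pairs $(Z,\Sigma)$ and $(Z_E,\Sigma_E)$ have the same initial values and solve the same smooth system \eqref{eq:Sigma}, except for the term $4\Theta[\nabla\Im\cH]=O(t)$. By Gronwall's inequality they differ by $O(t^2)$. The second equation in \eqref{eq:Sigma} then gives $(\Sigma-\Sigma_E)g=\frac{t^2}2\Delta+O(t^3)$. The first gives $Z-Z_E=O(t^3)$, and hence $\dot Z-\dot Z_E=(\Sigma-\Sigma_E)g+O(t^3)$. This proves the first formula in \eqref{eq:dev}.

Since $\Im\phi_t(Z_0)=t\Omega g+O(t^2)$, Lemma \ref{lem:bvp} shows that $\phi_t(Z_0)=w(t,\xi_t)$ with $\xi_t=-2tg+O(t^2)$. The point $Z_P$ is the real point of the affine tangent space of $\Lambda_t$ at $w(t,\xi_t)$, that is, $Z_P=\nabla F(t,\xi_t)-F''(t,\xi_t)\xi_t$. By Taylor's formula and \eqref{eq:third},
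\[
Z-Z_P=\int_0^1s\,F'''(t,s\xi_t)[\xi_t,\xi_t,\cdot]\,\ud s=\frac{t^3}2\Delta+O(t^4).
\]

If $V$ is constant then $F$ is quadratic in $\xi$, and the three curves agree. If $\Im\cH$ is constant, all three equal the real trajectory $\phi_t(Z_0)$. So (iii) implies (ii), which implies (i).

Assume (i). By \eqref{eq:dev}, $\Delta=0$ for all $Z_0$ and $G_0$. Fix $Z_0$ with $g\neq0$. The vector $Rv$ ranges over the complex space $L_0$, so we may take $Rv=Rg$ and $Rv=\ui Rg$, and conclude that $\cH'''(Z_0)[Rg,Rg,Rg]=0$. In other words, the polynomial
\[
v\mapsto\cH'''(Z_0)[v-\ui\Omega g,v-\ui\Omega g,v-\ui\Omega g]
\]
vanishes at $v=G_0^{-1}g$ for every metric $G_0$. These points fill a neighbourhood of $g=(g_1,g_2)$ in $\R^{2n}$. To see this, take $G_0^{-1}=\exp\left(\begin{smallmatrix}X&Y\\Y&-X\end{smallmatrix}\right)$ with $X,Y$ real symmetric. Under the identification $\R^{2n}\cong\C^n$, the derivative of $G_0^{-1}g$ at $X=Y=0$ is $(X,Y)\mapsto(X+\ui Y)(g_1-\ui g_2)$, which is onto. Hence the polynomial vanishes identically, and its cubic part gives $\cH'''(Z_0)=0$. If $\Im\cH$ is not constant, this holds on a non-empty open set of points $Z_0$. Then the analytic function $V$ is a polynomial, and being bounded on $\R^{2n}$ it is constant.
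\end{proof}

We close with four examples in dimension $n=1$. The first illustrates the uniformity in time, and the others show what happens when an assumption is removed.

\begin{itemize}
\item[(1)] Add a periodic potential to the damped oscillator considered in \cite{GS12},
\[
\cH=\tfrac12\ue^{-\ui\vartheta}p^2+\tfrac12q^2+\varepsilon\cos q,\qquad0<\vartheta<\pi,\quad\varepsilon\in\C .
\]
The kernel of $\Im H$ is spanned by $(0,1)$, which $\Omega H$ maps to $(-1,0)$, so $H$ is damped. Here $M(a)=\abs{\varepsilon}\ue^a$. Taking $a=1+2c\abs{Z_0}$ we see that Theorem \ref{thm:main} holds on $[0,\infty)$ whenever $\abs{\varepsilon}<\kappa^{-1}\ue^{-1-2c\abs{Z_0}}$.

\item[(2)] A smallness condition like \eqref{eq:adm} is needed. For $\cH=-\ui\varepsilon\cos q$ with $\varepsilon>0$, $B_0=\ui$ and $Z_0=(0,Q_0)$, the solution is
\[
\psi(t,x)=(\pi\hbar)^{-1/4}\,\ue^{-[\frac12(x-Q_0)^2+\varepsilon t\cos x]/\hbar}.
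\]
For $\varepsilon t<1$ its centre solves $Q=Q_0+\varepsilon t\sin Q$, and $\Im B=1-\varepsilon t\cos Q$. The Gaussian system predicts $\Im\dot B=-\varepsilon\cos Q$ and misses the term $\varepsilon t\dot Q\sin Q$. Now take $Q_0=0$. Then $b=0$ and $\Gamma=\frac12(I\pm\ui\Omega)$ off the diagonal, so $\kappa=2T$ and \eqref{eq:adm} reads $\varepsilon T<1/(2\ue)$. For $\varepsilon t>1$ the state splits into packets placed symmetrically away from the origin, and \eqref{eq:main1} fails. In this example the condition is thus sharp up to a factor $2\ue$.

\item[(3)] For quadratic Hamiltonians the assumption $\Im H\leq0$ can be omitted for short times \cite{GS12}. This is no longer so when $V\neq0$. Let $\hat\cH=\ui A$ with $A=\frac12\hat p^2+\varepsilon\cos\hat q$, $\varepsilon>0$, and let $\psi_0=\psi^{\ui}_{0}$. As $A$ is self-adjoint and bounded below,
\[
\norm{\ue^{tA/\hbar}\psi_0}^2=\sum_m\frac{(2t/\hbar)^m}{m!}\la\psi_0,A^m\psi_0\ra .
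\]
In the momentum representation $\psi_0$ is positive, and $\hat p^2$ and $\ue^{\pm\ui\hat q}$ preserve non-negativity. Keeping only the word $\ue^{-\ui j\hat q}\hat p^{6j}\ue^{\ui j\hat q}$ in $A^{5j}$ and using Jensen's inequality we get
\[
\la\psi_0,A^{5j}\psi_0\ra\geq(\varepsilon/2)^{2j}(j^2\hbar^2/2)^{3j}.
\]
Since $j^{6j}/(5j)!$ grows faster than any exponential, the series diverges for every $t>0$. The state leaves $L^2$ immediately.

\item[(4)] It was suggested in \cite{GS12} that the real formulation avoids the difficulties of analytic continuation. In fact the semiclassical limit itself depends on analyticity. Let $\varrho$ be a finite positive even measure on $\R$, and
\begin{equation}\label{eq:ex4}
\cH=-\tfrac\ui2p^2+\ui W(q),\qquad W(q)=\int\ue^{\ui kq}\,\ud\varrho(k),\qquad\psi_0=\psi^{\ui}_{(1,0)} .
\end{equation}
If $\varrho$ has an exponential moment, then by Theorem \ref{thm:main} the limit of $\la\hat p\ra_{\psi(t)}$ exists for small $t$ and tends to $1$ as $t\to0$. For $W=0$ it equals $1/(1+t)$. Proposition \ref{prop:jump} shows that in this family the exponential moment is also necessary for this behaviour. It applies to $W=\varepsilon f*f$ for any real even $f\in C_c^\infty(\R)$, $f\neq0$, and any $\varepsilon>0$.
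\end{itemize}

\begin{prop}\label{prop:jump}
Suppose that in \eqref{eq:ex4} we have $\int\ue^{a\abs{k}}\ud\varrho=\infty$ for all $a>0$. Then there is a sequence $\hbar\to0$ along which $\la\hat p^2\ra_{\psi(t)}\to0$ for every $t>0$.
\end{prop}

\begin{proof}
Put $A_0=\frac12\hat p^2+W(0)$ and $A=A_0-\hat W$, so that $A\geq\frac12\hat p^2$. The solution is a multiple of $u(t)=\ue^{-tA/\hbar}\psi_0$. By the spectral theorem, $E(t)=-\hbar\log\norm{u(t)}$ is concave, with $E(0)=0$ and $E'(t)=\la A\ra_{u(t)}$. Hence $\frac12\la\hat p^2\ra_{\psi(t)}\leq E(t)/t$, and it suffices to show that $E(t)\to0$.

Let $\varrho_j=\varrho([-j-1,-j])$. By assumption $\log\varrho_j=o(j)$ along some sequence of integers $j\to\infty$, and we take $\hbar=1/j$. We work in the momentum representation, where
\[
\psi_0(p)=(\pi\hbar)^{-1/4}\ue^{-(p-1)^2/(2\hbar)},\qquad(\hat Wf)(p)=\int f(p-\hbar k)\,\ud\varrho(k).
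\]
The operators $\hat W$ and $\ue^{-sA_0/\hbar}$ preserve non-negativity, and by the Dyson series so does $\ue^{-sA/\hbar}$. Let $\chi(p)=\hbar^{-1/4}\chi_1(p/\sqrt\hbar)$, where $\chi_1\in C_c^\infty(-1,1)$ is non-negative and normalised. If $\abs{p}\leq\sqrt\hbar$ and $k\in[-j-1,-j]$, then $\abs{p-\hbar k-1}\leq2\sqrt\hbar$. Therefore
\[
\hat W\ue^{-sA_0/\hbar}\psi_0\geq c_1\varrho_j\chi\qquad\text{for }0\leq s\leq\hbar,
\]
with $c_1>0$ independent of $j$. For $\hbar\leq t$, Duhamel's formula and Jensen's inequality give
\[
\norm{u(t)}\geq\la\chi,u(t)\ra\geq\frac1\hbar\int_0^\hbar\la\chi,\ue^{-(t-s)A/\hbar}\hat W\ue^{-sA_0/\hbar}\psi_0\ra\,\ud s\geq c_1\varrho_j\,\ue^{-t\la\chi,A\chi\ra/\hbar}.
\]
The state $\chi$ concentrates at $p=q=0$ on the scale $\sqrt\hbar$, and $W$ is bounded and continuous, so $\la\chi,A\chi\ra\to0$. Thus $0\leq E(t)\leq t\la\chi,A\chi\ra-j^{-1}\log(c_1\varrho_j)\to0$.
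\end{proof}

\section{Summary}

For the Hamiltonians \eqref{eq:H}, the complex and the real description of a non-Hermitian wave packet remain equivalent once both are made nonlinear. The projection $P_J$ is replaced by the intersection of $\Lambda_t$ with real phase space, and the Gaussian Ehrenfest system by the Hamilton--Jacobi equation \eqref{eq:HJ}. The two are linked by the parametrisation
\[
\xi\mapsto\nabla F(t,\xi)-\tfrac\ui2\Omega\xi
\]
of $\Lambda_t$. Under the condition \eqref{eq:adm} they give the semiclassical limit of the quantum evolution, and for damped systems with weak anharmonicity they do so uniformly for all times. The linear projection and the Gaussian system are in general wrong by an amount of order $t^3$ which does not vanish with $\hbar$.

The method uses that the anharmonic part is a superposition of Weyl operators, so it does not cover unbounded perturbations such as the quartic oscillator. Nor does it describe the state after a splitting of the kind seen in example (2), where several real points of the transported manifold compete.

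\end{document}
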